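\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak g}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\W}{\mathcal W}
\newcommand{\Wb}{\overline{\mathcal W}}
\newcommand{\Wh}{\widehat{\mathcal W}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\operatorname{Mx}}
\newcommand{\DR}{\operatorname{Diag}}
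\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{\bf Regularized Traces and Algebras of Quaternionic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine proposed conformally invariant products of scalar-valued and of quaternionic-valued functions. They conjectured that these products extend to $n$-multiplications forming weak cyclic $A_\infty$-algebras. We settle this conjecture by constructing a trace on the underlying convolution algebras.

In the scalar case we prove that all the $n$-multiplications exist and are cyclic. In the quaternionic-valued case we show that the proposed space carries no invariant unital product at all, so the original construction needs a correction. After adding one dimension to the space, we obtain invariant, unital and cyclic $n$-multiplications for every $n$. In both cases the paired products equal one-loop $n$-photon integrals with cut propagators.

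Finally, we show that no choice of coefficients or signs makes the $n$-multiplications satisfy the $A_\infty$ relations. The scalar product is not part of any invariant weak $A_\infty$-structure. The enlarged quaternionic algebra does have an invariant weak cyclic $A_\infty$-structure. Its operations are proportional to the $n$-multiplications for $n\le 3$, and this range is the largest possible.
\end{abstract}

\section{Introduction}

In complex analysis, the Laurent polynomials form an algebra on which the conformal Lie algebra $\mathfrak{sl}(2,\BB C)$ acts by derivations. The regular functions of a quaternionic variable satisfy an analogue of Cauchy's formula and are preserved by the conformal Lie algebra $\g=\mathfrak{gl}(2,\HC)$, but they are not closed under multiplication. Building on \cite{FL1,FL2}, Frenkel and Libine proposed a substitute in \cite{FL3}. They map the space $\Zh$ of scalar Laurent polynomials and the space $\W'$ of $\HC$-valued ones into associative algebras of kernels,
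$$
I:\Zh\to\mathcal{HH}^\omega,\qquad J:\W'\to\mathcal A^\omega .
$$
They return to functions of one variable by one-sided limits $\DR^\pm$ on the diagonal. Since $\DR^\pm\circ I$ is the identity and $\DR^\pm\circ J$ is the Maxwell operator $\M$, the $n$-multiplications should be given by
\begin{align}
\mu_n^\pm(f_1,\dots,f_n)&=\DR^\pm\bigl(I(f_1)\cdots I(f_n)\bigr),\label{intro-scalar}\\
\M\mu_n^\pm(F_1,\dots,F_n)&=\DR^\pm\bigl(J(F_1)\cdots J(F_n)\bigr).\label{intro-spinor}
\end{align}

Theorems 81 and 105 of \cite{FL3} treat the case $n=2$. The existence of the limits for general $n$ is left open there. So is the construction of a product with values in $\W'/\ker J$, the space that contains the unit. In Subsection 7.5 of \cite{FL3} it is conjectured that the $n$-multiplications are cyclic, that they are variants of the $n$-photon diagrams, and that suitable multiples of them form a weak $A_\infty$-algebra. The sequel \cite{FL4} writes invariant multilinear forms as loop integrals over nested copies of $U(2)$ and observes that nontrivial products require more complicated cycles. It also proposes a third algebra, based on quasi regular functions, which we do not consider. The paper \cite{FL5} studies trilinear forms with a smaller symmetry group. To our knowledge, the questions listed above have remained open.

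We answer them by viewing kernels as operators and $\DR^\pm$ as the density of a trace $\tau^\pm$. First we show that the limits exist for every element of $\mathcal{HH}^\omega$ and $\mathcal A^\omega$ (Theorem \ref{extend-thm}). This gives the scalar $n$-multiplications and their cyclic symmetry (Theorem \ref{scalar-thm}).

The spinor case is different. Already for $n=2$, the right hand side of (\ref{intro-spinor}) need not lie in the image of $\M$, contrary to Theorem 105 of \cite{FL3}. In physical terms, it is a current whose total charge can be non-zero, and Gauss's law on $S^3$ forbids such a current to have a potential. A different formula cannot remove the difficulty, because $\W'/\ker J$ has no invariant unital multiplication (Theorem \ref{no-unit-thm}). We therefore adjoin the missing potential $\ell$:
$$
\Wh=(\W'/\ker J)\oplus\BB C\ell .
$$
The operator attached to $\ell$ is essentially the digamma function of the degree operator. It plays a role similar to that of the derivation in an affine Lie algebra, or of the logarithm of $d/dx$ in \cite{KK}. Our main result, Theorem \ref{spinor-thm}, equips $\Wh$ with a non-degenerate invariant form and with invariant, unital, cyclic $n$-multiplications satisfying (\ref{intro-spinor}) for all $n$.

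In both cases the paired products are one-loop integrals (Theorem \ref{photon-thm}). This is one precise form of the conjecture on $n$-photon diagrams. The propagators in it are the cut ones, and we make no claim about time-ordered amplitudes or the BCFW relations.

The $A_\infty$ relations fail for the $n$-multiplications, and in the scalar case no other invariant higher operations can restore them (Theorem \ref{negative-thm}). On $\Wh$ they hold once the operations with $n\ge4$ are replaced by explicit sums over trees (Theorem \ref{positive-thm}). The relations in \cite{FL3} carry no signs, so we also give a version with the customary signs (Theorem \ref{signed-thm}).

The paper is organized as follows. Section \ref{prelim-section} fixes notations and lists the results we take from \cite{FL3}. In Section \ref{trace-section} we construct the traces. In Section \ref{alg-section} we construct the algebras, and in Section \ref{Ainf-section} we study the $A_\infty$ relations. Section \ref{comments-section} records which statements of \cite{FL3} need to be changed. Statement numbers refer to the arXiv version of \cite{FL3}.

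\section{Convolution Algebras as Algebras of Operators}\label{prelim-section}

\subsection{Notations}

We identify $\HC$ with complex $2\times2$ matrices. We write $N=N(Z)=\det Z$, $Z^+=N(Z)Z^{-1}$, and $\partial$ for the matrix whose $(j,i)$ entry is $\partial_{ij}=\partial/\partial z_{ij}$. Let $K=U(2)\times U(2)$, and let $\g=\mathfrak k\oplus\mathfrak p$ be the decomposition into block diagonal and block off-diagonal matrices. Put
$$
\Zh=\BB C[z_{11},z_{12},z_{21},z_{22},N^{-1}],\qquad \W=\W'=\HC\otimes\Zh .
$$
Let $\mathcal H\subset\Zh$ be the harmonic functions. Let $\mathcal V$ and $\mathcal V'$ be the left regular columns and the right regular rows with entries in $\Zh$.

For $h=\bigl(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\bigr)$ with $h^{-1}=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, put $p=cZ+d$ and $p'=a'-Zc'$. The element $h$ acts by the substitution $Z\mapsto(aZ+b)p^{-1}$, followed by
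\begin{gather*}
\pi^0_l:\varphi\mapsto\frac{\varphi}{N(p)},\qquad
\pi^0_r:\varphi\mapsto\frac{\varphi}{N(p')},\qquad
\pi_l:v\mapsto\frac{p^{-1}v}{N(p)},\qquad
\pi_r:v'\mapsto\frac{v'p'^{-1}}{N(p')},\\
\rho_1:f\mapsto\frac{f}{N(pp')},\qquad
\rho_2:F\mapsto\frac{p^{-1}Fp'^{-1}}{N(pp')},\qquad
\rho'_2:F\mapsto\frac{p'Fp}{N(pp')}.
\end{gather*}
Differentiating gives the actions of $\g$. The Maxwell operator $\M F=4\,\partial F\overleftarrow\partial-\square F^+$ intertwines $\rho_2'$ and $\rho_2$. We abbreviate $\oint f=\frac{i}{2\pi^3}\int_{U(2)}f\,dV$. This is the average of $N^2f$ with respect to the Haar measure of $U(2)$.

We treat the scalar and spinor cases together, using the following dictionary.
$$
\begin{array}{l|ccccc}
 &(\pi,M)&M'&\X'&\X&\langle F,G\rangle,\ \ F\in\X',\ G\in\X\\ \hline
\text{scalar}&(\pi_l^0,\mathcal H)&(\pi_r^0,\mathcal H)&(\rho_1,\Zh)&(\rho_1,\Zh)&-\oint FG\\
\text{spinor}&(\pi_l,\mathcal V)&(\pi_r,\mathcal V')&(\rho_2',\W')&(\rho_2,\W)&24\oint\Tr(FG)
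\end{array}
$$
The pairing in the last column is invariant and non-degenerate. Let $E=\deg+1$ act on $M$, let $M_k$ be its eigenspace with eigenvalue $k\in\BB Z$, and let $P_k$ be the projection onto $M_k$. The dimension of $M_k$ is $k^2$ in the scalar case and $k(k+1)$ in the spinor case. The sums $M^\pm=\bigoplus_{\pm k>0}M_k$ are $\g$-invariant.

There is also an invariant non-degenerate pairing $\langle v',v\rangle_M$ between $M'$ and $M$. In the spinor case it is the average of $v'Zv$ over $SU(2)$. In the scalar case it is antisymmetric: it vanishes on $M^\pm\times M^\pm$ and is the average of $(Ev')v$ over $SU(2)$ on $M^\pm\times M^\mp$.

\subsection{Kernels and Operators}

A kernel $v(Z_1)v'(Z_2)$ acts on $M$ by $w\mapsto\langle v',w\rangle_M\,v$. In this way the convolution algebras $\mathcal{HH}$ and $\mathcal A$ of \cite{FL3} become the algebra spanned by the homogeneous operators on $M$. The subspace $\B_0=M\otimes M'$ is an ideal. On it we have the ordinary trace $\tr$ and the map $\Mult:\B_0\to\X$, $v\otimes v'\mapsto vv'$.

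When both cases are discussed at once, we write $J$ for $I$ as well. The four families of coefficients that define $I$ and $J$ in Subsections 7.1 and 7.3 of \cite{FL3} combine into the formula $\langle v',J(F)v\rangle_M=\langle F,vv'\rangle$. Equivalently,
\begin{equation}\label{J-def}
\tr\bigl(J(F)T\bigr)=\langle F,\Mult T\rangle,\qquad F\in\X',\ T\in\B_0 .
\end{equation}
The map $J$ is equivariant: $J(XF)=[\pi(X),J(F)]$ for $X\in\g$.

For invertible $Z_1,Z_2$, let $\lambda_1,\lambda_2$ be the eigenvalues of $Z_1Z_2^{-1}$. Let $\Omega$ be the connected open set where $\lambda_1,\lambda_2\notin[0,\infty)$, and let $\Lambda^\pm\subset\Omega$ be the set where $\pm\im\lambda_1>0$ and $\pm\im\lambda_2>0$. Given an operator $T$, sum the kernels of $TP_k$ over $k>0$ in the region $|\lambda_1|,|\lambda_2|<1$, and over $k\le0$ in the region $|\lambda_1|,|\lambda_2|>1$. If both sums continue analytically to $\Omega$, we denote the sum of the two continuations by $\omega(T)$. If $\omega(T)|_{\Lambda^\pm}$ extends holomorphically to a neighborhood of every point $(Z,Z)$, its values at these points form the function $\DR^\pm T$. An operator for which this holds with both signs is called \emph{extendable}.

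For a function $g$ holomorphic near $\lambda_1$ and $\lambda_2$, put
\begin{equation}\label{K-def}
\mathcal K_0[g](Z_1,Z_2)=-\frac1{N(Z_2)}\,\frac{g(\lambda_1)-g(\lambda_2)}{\lambda_1-\lambda_2}
=-\frac1{2\pi i}\int\frac{g(\zeta)\,d\zeta}{N(\zeta Z_2-Z_1)},
\end{equation}
where the contour consists of small circles around the eigenvalues. Let $\mathcal K=\mathcal K_0$ in the scalar case and $\mathcal K=\partial_{Z_2}\mathcal K_0$ in the spinor case.

The two halves of the unit $\sum_kP_k$ are the matrix coefficient expansions of the Cauchy kernels (Propositions 112 and 113 in \cite{FL3}). In their regions of convergence,
\begin{equation}\label{Cauchy}
c\sum_{\pm k>0}P_k(Z_1,Z_2)=\pm G(Z_2-Z_1),\qquad
(c,G)=\begin{cases}(-1,\ N^{-1})&\text{scalar case},\\(24,\ 24N^{-2}Z^+)&\text{spinor case}.\end{cases}
\end{equation}
Now use $N(Z_2-Z_1)=N(Z_2)(1-\lambda_1)(1-\lambda_2)$ and $\partial N^{-1}=-N^{-2}Z^+$, and take the part of degree $k-1$ in $Z_1$. This gives
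\begin{equation}\label{Pk}
P_k(Z_1,Z_2)=\mathcal K[\zeta^k](Z_1,Z_2),\qquad k\in\BB Z .
\end{equation}

\subsection{Known Properties of the Maps $I$ and $J$}

We put
$$
\Wb=\W'/\ker J,\qquad e=\frac{Z}{24N}\in\W' .
$$

\begin{prop}[\cite{FL2,FL3}]\label{known}
\begin{enumerate}
\item The space $\Zh$ is the direct sum of three pairwise non-isomorphic irreducible modules of infinite dimension, generated by $1$, $N^{-1}$ and $N^{-2}$. The kernels of $I(1)$ and $I(N^{-2})$ are $1$ and $N(Z_1)^{-1}N(Z_2)^{-1}$. Moreover, $I(N^{-1})=E^{-1}$ and $\DR^\pm I(f)=f$.
\item The operator $J(e)$ is the identity, and $J(B/N)=24\Tr(B\partial)E^{-1}$ for $B\in\HC$. Moreover, $\DR^\pm J(F)=\M F$ and $\ker\M=\ker J\oplus\BB Ce$. If $F$ is a polynomial in the $z_{ij}$, the kernel of $J(F)$ is a polynomial.
\item We have $\Wb=\Q'^+\oplus\Wb^0\oplus\Q'^-$, where $J(\Q'^\pm)\subset\B_0$ and $\Wb^0$ consists of those $F$ for which $J(F)$ preserves $M^+$ and $M^-$. The module $\Wb^0$ is generated by $N^{-1}$, and $\Q'^0=\Wb^0/\BB Ce$ is irreducible.
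\item Let $V_j$ be the irreducible $SU(2)$-module of dimension $2j+1$. As a representation of $SU(2)\times SU(2)$,
$$
\Q'^0=\bigoplus_{j=\frac12,1,\frac32,\dots}\Bigl((2j+1)\,V_j\boxtimes V_j\ \oplus\ 2j\,V_{j+\frac12}\boxtimes V_{j-\frac12}\ \oplus\ 2j\,V_{j-\frac12}\boxtimes V_{j+\frac12}\Bigr).
$$
\end{enumerate}
\end{prop}

Part 1 is contained in Sections 4 and 6 of \cite{FL2}, together with statements 71, 86 and 116 of \cite{FL3}. Parts 2 and 3 are contained in statements 65--67, 93--95, 97, 103 and 107 of \cite{FL3}. The sum in part 3 is direct because the three block components of $J$ have no composition factor in common. Part 4 is the list of $K$-types in Subsection 5.2 of \cite{FL3}. None of these facts depends on the statements corrected in Section \ref{comments-section}.

\section{Regularized Traces}\label{trace-section}

\subsection{Two-Sided Sums}

Let $\R$ be the ring of functions $\BB Z\to\BB C$ that agree with a rational function outside a finite set. With $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$, define
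$$
h^\pm(k)=\begin{cases}H_k\mp\frac{\pi i}2&\text{if }k\ge0,\\ H_{-k-1}\pm\frac{\pi i}2&\text{if }k<0,\end{cases}
\qquad\qquad \R^\pm=\R[h^\pm].
$$
We have
\begin{equation}\label{h-diff}
h^\pm(k)-h^\pm(k-1)=1/k\qquad\text{for }k\ne0,
\end{equation}
so $\R^\pm$ is stable under shifts of $k$. The constants $\pi i/2$ are chosen to make the next lemma true. Its proof uses Lindel\"of's classical integral \cite{Li}.

\begin{lem}\label{sum-lem}
Let $r\in\R^\pm$. The series $\sum_{k>0}r(k)\lambda^k$ and $\sum_{k\le0}r(k)\lambda^k$, which converge for $|\lambda|<1$ and $|\lambda|>1$ respectively, continue analytically to $\BB C\setminus[0,\infty)$. Let $\hat r$ be the sum of the continuations. Then the restriction of $\hat r$ to the half plane $\pm\im\lambda>0$ extends holomorphically to a neighborhood of $\lambda=1$.
\end{lem}

\begin{proof}
Complex conjugation exchanges the two signs, so we take the upper one. Choose $p\in\BB C(z)[t]$ and an integer $n\ge1$ such that $r(k)=p(k,h^+(k))$ for $|k|>n$ and the poles of the coefficients of $p$ lie in $|z|<n$. Let $\psi$ be the digamma function and $H(z)=\psi(z+1)-\psi(1)$. The functions
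$$
f_1(z)=p\bigl(z,H(z)-\tfrac{\pi i}2\bigr),\qquad f_2(z)=p\bigl(z,H(-z-1)+\tfrac{\pi i}2\bigr)
$$
interpolate $r$ for $k>n$ and for $k<-n$ respectively. Put $\sigma=n+\frac12$. Then $f_1$ is holomorphic and of polynomial growth for $\re z\ge\sigma$. The same is true of $f_2$ for $\re z\le-\sigma$ and on the half strip $|\re z|\le\sigma$, $\im z\ge\sigma$. The reflection formula $H(-z-1)-H(z)=\pi\cot\pi z$ gives, for some $m$,
\begin{equation}\label{reflection}
(f_2-f_1)(\sigma+iy)=O(y^me^{-2\pi y}),\qquad y\to+\infty .
\end{equation}

Write $\lambda=-e^s$ with $|\im s|<\pi$. By the residue theorem, with the lines oriented upwards,
$$
\sum_{k>n}r(k)\lambda^k=-\int_{\re z=\sigma}\frac{f_1(z)e^{sz}}{2i\sin\pi z}\,dz,\qquad
\sum_{k<-n}r(k)\lambda^k=\int_{\re z=-\sigma}\frac{f_2(z)e^{sz}}{2i\sin\pi z}\,dz,
$$
for $\re s<0$ and $\re s>0$ respectively. Both integrals are holomorphic in the whole strip $|\im s|<\pi$. This proves the first assertion.

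Now move the part $\im z\ge\sigma$ of the second line to $\re z=\sigma$. Up to an entire function of $s$, the function $\hat r$ becomes a sum of three integrals. Two are over rays on which $\im z\to-\infty$, and they are holomorphic for $\im s<\pi$. The third is over a ray on which $\im z\to+\infty$, and its numerator is $(f_2-f_1)e^{sz}$. By (\ref{reflection}) it is holomorphic for $\im s>-3\pi$. The upper half plane of $\lambda$ is the strip $-\pi<\im s<0$, and its boundary point $\lambda=1$ is $s=-\pi i$. This point lies inside the enlarged strip $-3\pi<\im s<\pi$.
\end{proof}

We denote by $\Sigma^\pm r$, or $\Sigma^\pm r(k)$, the value of this extension at $\lambda=1$. It is the usual sum when $r$ has finite support. A shift of $r$ multiplies $\hat r$ by a power of $\lambda$, so $\Sigma^\pm$ is \emph{shift invariant}. Every polynomial has the form $q(k+1)-q(k)$ with $q$ a polynomial. Hence, for any polynomial $p$,
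\begin{equation}\label{poly-sum}
\Sigma^\pm p(k)=0,\qquad \Sigma^\pm_{k\ne0}\,p(k)=-p(0).
\end{equation}

\begin{lem}\label{values-lem}
We have $\Sigma^\pm k(k+1)h^\pm(k)=-\frac13$ and $\Sigma^\pm k(k+1)h^\pm(k)^2=\frac59$.
\end{lem}

\begin{proof}
We drop the signs. Write $k(k+1)=S(k+1)-S(k)$ with $S(k)=(k^3-k)/3$. Summation by parts, (\ref{h-diff}) and (\ref{poly-sum}) give
$$
\Sigma\,h(k)=-\Sigma_{k\ne0}\,1=1,\qquad
\Sigma\,k(k+1)h(k)=-\tfrac13\,\Sigma_{k\ne0}\,(k^2-1)=-\tfrac13 .
$$
In the same way, using $h(0)+h(-1)=0$ to restore the term $k=0$,
$$
\Sigma\,k(k+1)h(k)^2=-\tfrac13\,\Sigma\,(k^2-1)\bigl(h(k)+h(k-1)\bigr)
=-\tfrac13\,\Sigma\,\bigl(2k(k+1)-1\bigr)h(k)=\tfrac59 .
$$
\end{proof}

\subsection{Extendability}

Let $\mathcal U$ be the image of the universal enveloping algebra $U(\g)$ under $\pi$. It contains $E$ and consists of differential operators with polynomial coefficients. Define
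$$
\B^\pm=\B_0+\BB C\text{-span of }\{u\,r(E);\ u\in\mathcal U,\ r\in\R^\pm\}.
$$
This is an algebra, because $r(E)u=u\,r(E+d)$ when $u$ is homogeneous of degree $d$. It contains $J(\X')$, by Proposition \ref{known} and the equivariance of $J$. The spaces $\mathcal{HH}^\omega$ and $\mathcal A^\omega$ of \cite{FL3} are generated from $\B_0$ and $J(\X')$ by left and right multiplication by $\pi(\g)$ and by certain operators $r(E)$ with $r\in\R$. Hence they lie in $\B^+\cap\B^-$.

\begin{thm}\label{extend-thm}
Let $T\in\B^\pm$. The function $k\mapsto\Mult(TP_k)$ belongs to $\R^\pm\otimes\X$. The function $\DR^\pm T$ is defined, and
$$
\DR^\pm T=\Sigma^\pm\Mult(TP_k)\quad\in\X .
$$
In particular, all elements of $\mathcal{HH}^\omega$ and $\mathcal A^\omega$ are extendable, and their diagonal values are Laurent polynomials.
\end{thm}

\begin{proof}
This is clear for $T\in\B_0$, so let $T=u\,r(E)$. By (\ref{Pk}) and Lemma \ref{sum-lem},
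$$
\omega(T)=u_{Z_1}\mathcal K[\hat r].
$$
Near the diagonal and inside $\Lambda^\pm$ we may replace $\hat r$ by its extension $g$ across $\lambda=1$. In (\ref{K-def}) we may then take a fixed small circle around $1$ as the contour. The result is holomorphic across the diagonal.

Differentiate under the integral sign and set $Z_1=Z_2=Z$. The integrand becomes $g(\zeta)$ times a polynomial in $\zeta$ and $Z$, divided by a power of $(\zeta-1)^2N(Z)$. So there are finitely many $x_j\in\X$, depending only on $u$, such that
$$
\bigl(u_{Z_1}\mathcal K[g]\bigr)(Z,Z)=\sum_jg^{(j)}(1)\,x_j(Z)
$$
for every $g$ holomorphic near $1$. Taking $g=\zeta^k$ gives
$$
\Mult(uP_k)=\sum_jk(k-1)\cdots(k-j+1)\,x_j .
$$
When $g$ is the extension of $\hat r$, termwise differentiation gives $g^{(j)}(1)=\Sigma^\pm k(k-1)\cdots(k-j+1)r(k)$. The theorem follows.
\end{proof}

\subsection{The Traces}

For $T\in\B^\pm$, equation (\ref{J-def}) shows that $\tr(TP_k)$ equals $\langle e,\Mult(TP_k)\rangle$ in the spinor case and $\langle N^{-1},\Mult(ETP_k)\rangle$ in the scalar case. By Theorem \ref{extend-thm}, this function of $k$ lies in $\R^\pm$. So we can define
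$$
\tau^\pm(T)=\Sigma^\pm\tr(TP_k).
$$

\begin{prop}\label{trace-prop}
The functional $\tau^\pm$ is $K$-invariant. For $S,T\in\B^\pm$ and $F\in\X'$,
$$
\tau^\pm(ST)=\tau^\pm(TS),\qquad \tau^\pm\bigl(J(F)T\bigr)=\langle F,\DR^\pm T\rangle .
$$
\end{prop}

\begin{proof}
The group $K$ commutes with each $P_k$, which gives the invariance. Let $S$ and $T$ be homogeneous of degrees $d'$ and $d$. If $d+d'\ne0$, both sides of the first identity vanish. Otherwise $\tr(STP_k)=\tr(TSP_{k+d})$, and we use the shift invariance of $\Sigma^\pm$. For the second identity, apply (\ref{J-def}) to $TP_k$ and use Theorem \ref{extend-thm}.
\end{proof}

Since $\tau^\pm$ vanishes on commutators with $\pi(\g)$, each multilinear form $\tau^\pm(T_0T_1\cdots T_n)$ is $\g$-invariant.

\section{Algebras of Quaternionic Functions}\label{alg-section}

Given a symmetric bilinear form $(\cdot\,,\cdot)$, we call an $n$-linear operation $\mu$ \emph{cyclic} if the expression $(a_0,\mu(a_1,\dots,a_n))$ is unchanged by cyclic permutations of $a_0,\dots,a_n$. This is the cyclic symmetry conjectured in \cite{FL3}.

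\subsection{The Scalar Case}

On $\Zh$ we use the symmetric form $(f,g)=\langle f,g\rangle$.

\begin{thm}\label{scalar-thm}
For every $n\ge1$, formula (\ref{intro-scalar}) defines $\g$-equivariant cyclic operations $\mu_n^\pm:\Zh^{\otimes n}\to\Zh$, and
$$
\bigl(f_0,\mu_n^\pm(f_1,\dots,f_n)\bigr)=\tau^\pm\bigl(I(f_0)I(f_1)\cdots I(f_n)\bigr).
$$
\end{thm}

\begin{proof}
The operations exist by Theorem \ref{extend-thm}, and the formula follows from Proposition \ref{trace-prop}. Its right hand side is invariant and cyclically symmetric, and the form on $\Zh$ is invariant and non-degenerate.
\end{proof}

\subsection{A One-Dimensional Extension of $\W'/\ker J$}

We turn to the spinor case. The group $K$ acts transitively on $U(2)$, and the stabilizer of the identity acts on values of functions by conjugation. Hence $\W$ and $\W'$ have finite $K$-multiplicities, and their $K$-invariant vectors are the multiples of $N^{-2}Z^+$ and of $e$ respectively. Note that $\langle e,N^{-2}Z^+\rangle=2$.

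We will use the inversion $\iota=\pi_l\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, given by $(\iota v)(Z)=N^{-2}Z^+v(Z^{-1})$. It satisfies $\iota^2=1$ and $\iota E\iota=-1-E$. Its adjoint on $\mathcal V'$ is $v'\mapsto v'(Z^{-1})N^{-2}Z^+$. The change of variable $Z\mapsto Z^{-1}$ in (\ref{J-def}) gives
\begin{equation}\label{inversion}
\iota J(F)\iota=J\bigl(N^{-2}ZF(Z^{-1})Z\bigr).
\end{equation}

\begin{lem}\label{Psi-lem}
The operator $\Psi^\pm=h^\pm(E)\in\B^\pm$ does not lie in $J(\W')$. It satisfies
$$
\Bigl[\pi_l\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr),\Psi^\pm\Bigr]=-J\Bigl(\frac{B+ZCZ}{24N}\Bigr),\qquad
\DR^\pm\Psi^\pm=-\tfrac16N^{-2}Z^+ .
$$
\end{lem}

\begin{proof}
We have $\tau^\pm(J(F))=\tau^\pm(J(F)J(e))=\langle F,\M e\rangle=0$, while $\tau^\pm(\Psi^\pm)=-\frac13$ by Lemma \ref{values-lem}. So $\Psi^\pm\notin J(\W')$. The function $\DR^\pm\Psi^\pm$ is $K$-invariant and its pairing with $e$ is $-\frac13$, which determines it.

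The subalgebra $\mathfrak k$ commutes with $E$. The block $B$ acts by $-\Tr(B\partial)$, which lowers $E$ by one. By (\ref{h-diff}), and since $M_0=0$, its commutator with $\Psi^\pm$ is $-\Tr(B\partial)E^{-1}=-\frac1{24}J(B/N)$. Finally, $\iota\Psi^\pm\iota-\Psi^\pm$ is a scalar on each of $M^+$ and $M^-$, so it commutes with $\g$. Conjugating the formula for $B$ by $\iota$ and using (\ref{inversion}) gives the formula for $C$.
\end{proof}

\begin{df}
Let $\Wh=\Wb\oplus\BB C\ell$, where $\ell$ is a $K$-invariant vector with
$$
\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)\,\ell=-\frac{B+ZCZ}{24N}.
$$
Extend $J$ to maps $J^\pm:\Wh\to\B^\pm$, and $\M$ to a map $\Wh\to\W$, by
$$
J^\pm(\ell)=\Psi^\pm,\qquad \M\ell=-\tfrac16N^{-2}Z^+ .
$$
\end{df}

By Lemma \ref{Psi-lem}, $J^\pm$ is injective and turns this action into the commutator action. Thus $\Wh$ is a $\g$-module, $J^\pm$ is equivariant, and $\DR^\pm J^\pm(a)=\M a$ for all $a\in\Wh$.

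\begin{lem}\label{form-lem}
The form $(a,b)=\tau^\pm\bigl(J^\pm(a)J^\pm(b)\bigr)$ on $\Wh$ is symmetric, invariant, non-degenerate and independent of the sign. It is given by
$$
(F,a)=\langle F,\M a\rangle\quad(F\in\Wb,\ a\in\Wh),\qquad(\ell,\ell)=\tfrac59 .
$$
In particular, $(e,F)=0$ for $F\in\Wb$, and $(e,\ell)=-\frac13$.
\end{lem}

\begin{proof}
Everything except non-degeneracy follows from Proposition \ref{trace-prop} and Lemma \ref{values-lem}. Let $a$ lie in the radical. Pairing with $e$ shows that $a\in\Wb$. Pairing with $\Wb$ shows that $\M a=0$, so $a\in\BB Ce$. Pairing with $\ell$ shows that $a=0$.
\end{proof}

\subsection{The Spinor Case}

\begin{thm}\label{spinor-thm}
For every $n\ge1$ there are unique operations $\mu_n^\pm:\Wh^{\otimes n}\to\Wh$ with
$$
\bigl(a_0,\mu_n^\pm(a_1,\dots,a_n)\bigr)=\tau^\pm\bigl(J^\pm(a_0)J^\pm(a_1)\cdots J^\pm(a_n)\bigr).
$$
They have the following properties.
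\begin{enumerate}
\item They are $\g$-equivariant and cyclic.
\item They are unital: $\mu_1^\pm=\id$, and for $n\ge2$ substituting $e$ for any argument of $\mu_n^\pm$ gives $\mu_{n-1}^\pm$.
\item They satisfy $\M\mu_n^\pm(a_1,\dots,a_n)=\DR^\pm\bigl(J^\pm(a_1)\cdots J^\pm(a_n)\bigr)$.
\item For $F,G\in\Wb$, the coefficient of $\ell$ in $\mu_2^\pm(F,G)$ is $-3\langle F,\M G\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
Every $T\in\B^\pm$ is $K$-finite under conjugation, so the functional $a\mapsto\tau^\pm(J^\pm(a)T)$ on $\Wh$ is $K$-finite. Since $\Wh$ has finite $K$-multiplicities, Lemma \ref{form-lem} identifies it with its $K$-finite dual. Thus there is a unique $\Pi^\pm T\in\Wh$ such that
$$
(a,\Pi^\pm T)=\tau^\pm\bigl(J^\pm(a)T\bigr)\qquad\text{for all }a\in\Wh .
$$
Clearly $\Pi^\pm J^\pm=\id$. Put $\mu_n^\pm(a_1,\dots,a_n)=\Pi^\pm\bigl(J^\pm(a_1)\cdots J^\pm(a_n)\bigr)$.

Part 1 holds because $\tau^\pm$ is a trace, and part 2 because $J(e)$ is the identity. For all $F\in\W'$,
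$$
\langle F,\M\Pi^\pm T\rangle=(F,\Pi^\pm T)=\tau^\pm(J(F)T)=\langle F,\DR^\pm T\rangle ,
$$
which proves part 3. Part 4 follows from $(e,\mu_2^\pm(F,G))=(F,G)$ and Lemma \ref{form-lem}.
\end{proof}

\begin{rem}
Part 3 prescribes $(a_0,\mu_n^\pm(a_1,\dots,a_n))$ for $a_0\in\Wb$, and cyclicity then prescribes it whenever some $a_j$ lies in $\Wb$. So these two properties determine $\mu_n^\pm$ up to the single number $(\ell,\mu_n^\pm(\ell,\dots,\ell))$. In particular, they determine all products of elements of $\Wb$.
\end{rem}

\subsection{Absence of Unital Multiplications on $\W'/\ker J$}

By part 4 of Theorem \ref{spinor-thm}, $\Wb$ is not a subalgebra of $\Wh$. We now show that no other construction avoids the extension. The idea is that a unital product would deform the module $\Wb^0$ in a way that its $K$-types do not allow.

\begin{thm}\label{no-unit-thm}
There is no $\g$-equivariant map $m:\Wb\otimes\Wb\to\Wb/\BB Ce=\W'/\ker\M$ such that $m(a,e)$ is the class of $a$ for all $a$. In particular, $\W'/\ker J$ has no invariant multiplication with unit $e$.
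\end{thm}

\begin{proof}
Let $X_i$ and $X^i$ be bases of $\mathfrak p$ that are dual for the trace form, and put $\mathcal C=\sum_iX_iX^i$. This element differs from the Casimir element of $\g$ by an element of $U(\mathfrak k)$. Denote the $2\times2$ matrix units by $\varepsilon_{ij}$. Since $\mathfrak k\ell=0$, the order of $X_i$ and $X^i$ does not matter on $\ell$, and
\begin{equation}\label{Casimir-l}
\mathcal C\ell=\frac2{24}\sum_{i,j}\partial_{ij}\Bigl(\frac{Z\varepsilon_{ji}Z}{N}\Bigr)=\frac2{24}\cdot\frac{4Z-Z}{N}=6e .
\end{equation}
Each $X\ell$ lies in $\Wb^0$, because $[\pi_l(X),\Psi^\pm]$ preserves $M^+$ and $M^-$. So $e\in\g\Wb^0$, and $\Wb^0$ is a non-split extension of $\Q'^0$ by $\BB Ce$. The Casimir element kills $e$, so it factors through an intertwiner $\Q'^0\to\Wb^0$. Hence it is zero on $\Wb^0$.

Suppose that $m$ exists. Restricting and projecting, we may assume that it maps $\Wb^0\otimes\Wb^0$ to $\Q'^0$. Put $L(X)=m(X\ell,\,\cdot\,)$. By the equivariance of $m$, the formula
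$$
X(a,q)=\bigl(Xa,\ Xq+L(X)a\bigr)
$$
defines a representation of $\g$ on $\Wb^0\oplus\Q'^0$. For $Y\in U(\g)$, let $L(Y):\Wb^0\to\Q'^0$ be the off-diagonal block of $Y$. It vanishes for $Y\in U(\mathfrak k)$. Both diagonal blocks of the Casimir element vanish, so $L(\mathcal C)$ is an intertwiner. Therefore $L(\mathcal C)$ is $\gamma$ times the quotient map, for some $\gamma\in\BB C$.

For $\alpha=(j,j')$, let $p_\alpha$ be the projection onto the isotypic component of $V_j\boxtimes V_{j'}$. When $\alpha\ne(0,0)$, we identify these components in $\Wb^0$ and $\Q'^0$, denote their dimension by $n_\alpha$, and set
$$
d(\alpha,\beta)=\sum_i\tr\Bigl(p_\alpha\bigl(L(X_i)\,p_\beta X^i+X_i\,p_\beta L(X^i)\bigr)p_\alpha\Bigr).
$$
This number is zero unless $\beta=\alpha+(\pm\frac12,\pm\frac12)$. We have $d(\alpha,\beta)=d(\beta,\alpha)$ when $\beta\ne(0,0)$, and $\sum_\beta d(\alpha,\beta)=\gamma n_\alpha$.

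Let $\Delta=\sum_sY_s^2$ be the Casimir element of the first copy of $\mathfrak{sl}(2,\BB C)$, normalized to be $j(j+1)$ on $V_j$. For $X\in\mathfrak p$ we have $[\Delta,X]=\frac34X+2\sum_s[Y_s,X]Y_s$. The tensor $\sum_iX_i\otimes[Y_s,X^i]$ is antisymmetric, so $\sum_iX_i[Y_s,X^i]\in\mathfrak k$. Hence
$$
\sum_iX_i\bigl(\Delta X^i-X^i\Delta-\tfrac34X^i\bigr)\in U(\mathfrak k).
$$
Apply $L$ to this element and take the trace on the component $\alpha$. The coefficient of $d(\alpha,\beta)$ is $j$ if the first spin of $\beta$ is $j+\frac12$, and $-(j+1)$ if it is $j-\frac12$. The same argument applies to the second copy of $\mathfrak{sl}(2,\BB C)$. We obtain
\begin{equation}\label{sum-rules}
\sum_{\beta=(j-\frac12,\,j'\pm\frac12)}d(\alpha,\beta)=\frac{j\,\gamma n_\alpha}{2j+1},\qquad
\sum_{\beta=(j\pm\frac12,\,j'-\frac12)}d(\alpha,\beta)=\frac{j'\,\gamma n_\alpha}{2j'+1}.
\end{equation}

Let $\alpha_0=(0,0)$, $\alpha_1=(\frac12,\frac12)$, $\alpha_2=(1,0)$ and $\alpha_3=(\frac32,\frac12)$. By Proposition \ref{known}, $n_{\alpha_2}=3$, $n_{\alpha_3}=16$, and $(2,0)$ does not occur. The second rule in (\ref{sum-rules}) at $\alpha_3$ gives $d(\alpha_3,\alpha_2)=4\gamma$. The first rule at $\alpha_2$ gives $d(\alpha_2,\alpha_1)=\gamma$, and hence $d(\alpha_2,\alpha_3)=2\gamma$. By symmetry, $\gamma=0$ and $d(\alpha_1,\alpha_2)=0$. The second rule at $\alpha_1$ now gives $d(\alpha_1,\alpha_0)=0$.

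On the other hand, $p_{\alpha_0}$ vanishes on $\Q'^0$, and $L(X_i)e=X_i\ell$. So $d(\alpha_1,\alpha_0)$ is the coefficient of $e$ in $\sum_iX^iX_i\ell$, which is $6$ by (\ref{Casimir-l}). This is a contradiction.
\end{proof}

The unit of an invariant multiplication is an invariant vector, hence a multiple of $e$. So the theorem excludes all invariant unital multiplications on $\W'/\ker J$.

\subsection{The $n$-photon Diagrams}

With $G$ as in (\ref{Cauchy}), define for $0<q<1$ and $W,W'\in U(2)$
$$
D_q(W,W')=G(W'-qW)-G(W'-q^{-1}W).
$$
As $q\to1$ this becomes the difference of the two boundary values of the Cauchy kernel, which is the cut propagator. The double limit below is modeled on the regularization of vacuum polarization in Theorem 67 of \cite{FL3}.

\begin{thm}\label{photon-thm}
Let $n\ge2$ and $F_1,\dots,F_n\in\X'$. In both cases, $\bigl(F_1,\mu_{n-1}^\pm(F_2,\dots,F_n)\bigr)$ equals
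$$
\lim_{\theta\to0^\pm}\lim_{q\to1^-}\oint\!\cdots\!\oint
\Tr\bigl[F_1(W_1)D_q(W_1,W_2)F_2(W_2)\cdots D_q(W_{n-1},W_n)F_n(W_n)D_q(e^{i\theta}W_n,W_1)\bigr],
$$
where $\Tr$ is omitted in the scalar case.
\end{thm}

\begin{proof}
By (\ref{Cauchy}), $D_q=c\sum_kq^{|k-1|}P_k$, and the series converges uniformly on $U(2)\times U(2)$. Expand each $P_k$ in dual bases of $M$ and $M'$. Each integration then produces a factor $c\oint v'F_jv=\langle v',J(F_j)v\rangle_M$. So the integral equals
$$
\sum_ke^{i\theta(k-1)}\tr\bigl(J(F_1)q^{|E-1|}\cdots J(F_n)q^{|E-1|}P_k\bigr).
$$
We may assume that the $F_j$ are homogeneous. Put $r(k)=\tr(J(F_1)\cdots J(F_n)P_k)$. For large $|k|$ the $k$-th term is $r(k)e^{i\theta(k-1)}q^{|nk+d|}$, with a fixed integer $d$. Thus the two tails are, up to factors $e^{-i\theta}q^{\pm d}$, tails of the series of Lemma \ref{sum-lem} at $\lambda=q^{\pm n}e^{i\theta}$. For $e^{i\theta}\ne1$ the inner limit is therefore $e^{-i\theta}\hat r(e^{i\theta})$. The outer limit is $\Sigma^\pm r=\tau^\pm(J(F_1)\cdots J(F_n))$.
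\end{proof}

\section{Weak Cyclic $A_\infty$-structures}\label{Ainf-section}

Following Subsection 7.5 of \cite{FL3}, a \emph{weak $A_\infty$-structure} on a vector space $A$ is a family of maps $\nu_n:A^{\otimes n}\to A$, $n\ge0$, such that
\begin{equation}\label{Ainf}
\sum_{i+j+k=n}\nu_{i+1+k}\circ(\id^{\otimes i}\otimes\,\nu_j\otimes\id^{\otimes k})=0,\qquad n\ge1 .
\end{equation}
We regard $\nu_0$ as an element of $A$. The conjecture made there is that (\ref{Ainf}) holds with $\nu_1=\id$ and with each $\nu_n$ proportional to the $n$-multiplication.

\subsection{Failure of the Relations for the $n$-multiplications}

Our test elements are $a=N^{-2}$, $b=1$ in the scalar case, and $a=N^{-3}Z^2$, $b=N$ in the spinor case.

\begin{lem}\label{example-lem}
We have $J(a)^2=J(b)^2=0$ and $(a,b)\ne0$. If $\nu_2=s\mu_2^++t\mu_2^-$, then
$$
\nu_2(\nu_2(a,b),b)=\begin{cases}-(s+t)^2\,b&\text{scalar case},\\-22\cdot144\,(s+t)^2\,b&\text{spinor case}.\end{cases}
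$$
\end{lem}

\begin{proof}
In the scalar case, $I(b)$ maps $M_{-1}$ to $M_1$, $I(a)$ maps $M_1$ to $M_{-1}$, and each kills all other $M_k$. Since $\langle N^{-1},1\rangle_M=-1$, the kernel of $I(a)I(b)$ is $-N(Z_1)^{-1}$. Hence $\mu_2^\pm(a,b)=-N^{-1}$. Also $E^{-1}I(b)=I(b)$, so $\mu_2^\pm(N^{-1},b)=b$. Finally, $(a,b)=-1$.

In the spinor case, the kernel of $J(b)$ is a polynomial of degree $0$, so it equals $\M N=-12$. By (\ref{inversion}), $J(a)=\iota J(b)\iota$, which has kernel $-12N(Z_1)^{-2}Z_1^+\,Z_2^+N(Z_2)^{-2}$. Thus $J(b)$ maps $M_{-2}$ to $M_1$, $J(a)$ maps $M_1$ to $M_{-2}$, and each kills all other $M_k$. Convolution gives
\begin{equation}\label{example}
J(a)J(b)=144\,N(Z_1)^{-2}Z_1^+=144\,P_{-2},\qquad(a,b)=288 .
\end{equation}
The element $\Pi^\pm P_{-2}$ is $K$-invariant, say $x\ell+ye$. Pairing it with $e$ and with $\ell$ gives
$$
-\tfrac13x=2,\qquad\tfrac59x-\tfrac13y=2h^\pm(-2)=2\pm\pi i .
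$$
So $x=-6$ and $y=-16\mp3\pi i$. Also $\Psi^\pm J(b)=h^\pm(1)J(b)$, so $\mu_2^\pm(\ell,b)=(1\mp\frac{\pi i}2)b$. For any two signs $\epsilon,\epsilon'$ we get
$$
\mu_2^{\epsilon'}\bigl(\mu_2^{\epsilon}(a,b),b\bigr)=144\bigl(-22+3\pi i(\epsilon'-\epsilon)\bigr)b .
$$
The terms with $\pi i$ cancel in $\nu_2(\nu_2(a,b),b)$.
\end{proof}

\begin{thm}\label{negative-thm}
The following statements hold even if arbitrary signs are inserted in (\ref{Ainf}).
\begin{enumerate}
\item Let $A=\Zh$ or $A=\Wh$. Suppose that $\nu_0\in A$ is arbitrary, that $\nu_1$ is a non-zero multiple of the identity, and that $\nu_n$ is a linear combination of $\mu_n^+$ and $\mu_n^-$ for $n=2,3,4$. Then (\ref{Ainf}) fails for $n=1$ or for $n=3$.
\item There is no weak $A_\infty$-structure on $\Zh$ in which all $\nu_n$ are $\g$-equivariant and $\nu_2$ is a non-zero linear combination of $\mu_2^+$ and $\mu_2^-$.
\end{enumerate}
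\end{thm}

\begin{proof}
Write $\nu_2=s\mu_2^++t\mu_2^-$.

1. The operations $\mu_2^+$ and $\mu_2^-$ agree when one argument is $b$ in the scalar case, or $e$ in the spinor case. Evaluating the relation $n=1$ on this element shows that $s+t\ne0$. Now evaluate the relation $n=3$ on $a\otimes b\otimes b$ and pair the result with $a$. Each term containing $\nu_3$ or $\nu_4$ is a combination of traces of $J(a)J(a)J(b)J(b)$ with at most one additional factor inserted. These vanish, because one of the two squares remains intact. Also $\nu_2(b,b)=0$. Only $\pm(a,\nu_2(\nu_2(a,b),b))$ is left, and it is non-zero by Lemma \ref{example-lem}.

2. By Proposition \ref{known}, $\nu_0=0$ and $\nu_1$ is a scalar on each irreducible summand. The relation $n=1$ gives $\nu_1=0$. The relation $n=3$ then says that $\nu_2$ is associative up to sign, so Lemma \ref{example-lem} forces $s+t=0$. We may assume that $\nu_2=\mu_2^+-\mu_2^-$.

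The kernels $I(f)$ are symmetric in $Z_1,Z_2$, the pairing $\langle\cdot\,,\cdot\rangle_M$ is antisymmetric, and exchanging $Z_1$ with $Z_2$ exchanges $\Lambda^+$ with $\Lambda^-$. Therefore $\mu_2^-(f,g)=-\mu_2^+(g,f)$, and $\nu_2$ is commutative. For $x=N^{-1}$ we have $\nu_2(x,x)=-2\pi i\,x$ (Lemma 84 in \cite{FL3}). Let $y=\partial_{11}x$. By equivariance and commutativity, $\nu_2(x,y)=-\pi i\,y$. Hence
$$
\nu_2(\nu_2(x,x),y)=-2\pi^2y,\qquad\nu_2(x,\nu_2(x,y))=-\pi^2y ,
$$
and these are neither equal nor opposite.
\end{proof}

\subsection{Corrected Higher Operations}

Fix $t\in\BB C$. On $\Wh$, put $\mu_n=t\mu_n^++(1-t)\mu_n^-$ and write $xy=\mu_2(x,y)$. These operations are equivariant, unital and cyclic. The two remaining theorems use only these three properties.

We need one standard observation. Suppose that each vertex of a planar rooted tree $\Gamma$ carries a cyclic operation depending only on the valence of the vertex, and let $\mu_\Gamma$ be their composition. Then $(a_0,\mu_\Gamma(a_1,\dots,a_n))$ depends only on the planar tree with leaves labeled $a_0,\dots,a_n$, and not on which leaf is the root. Indeed, cyclicity lets us move the bilinear form across one vertex at a time.

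\begin{thm}\label{positive-thm}
Let $\kappa(x,y,z)=\frac14\bigl((xy)z+x(yz)\bigr)-\frac12\mu_3(x,y,z)$. Define $\nu_0=e$, $\nu_1=\id$ and, for $n\ge2$,
\begin{equation}\label{recursion}
\nu_n=-\frac12\sum_{i+j=n}\mu_2\circ(\nu_i\otimes\nu_j)-\sum_{i+j+k=n}\kappa\circ(\nu_i\otimes\nu_j\otimes\nu_k),
\end{equation}
where $i,j,k\ge1$. These operations are $\g$-equivariant and cyclic, and they satisfy (\ref{Ainf}). Moreover, $\nu_2=-\frac12\mu_2$ and $\nu_3=\frac12\mu_3$.
\end{thm}

\begin{proof}
Equivariance and the formulas for $\nu_2$ and $\nu_3$ are immediate. The operation $\kappa$ is cyclic, and it vanishes when any argument equals $e$. By (\ref{recursion}), $\nu_n$ is the sum over all planar rooted trees with $n$ inputs whose vertices carry $-\frac12\mu_2$ or $-\kappa$. Moving the root to the next leaf permutes these trees, so $\nu_n$ is cyclic.

To verify (\ref{Ainf}), extend all operations to formal series in non-commuting variables $\xi_1,\dots,\xi_n$ with coefficients in $\Wh$. For $x$ without constant term, put
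$$
y(x)=\sum_{k\ge1}\nu_k(x,\dots,x),\qquad g(y)=y+\tfrac12\,yy+\kappa(y,y,y).
$$
Equation (\ref{recursion}) says that $g(y(x))=x$. Let a prime denote the derivative, obtained by substituting a direction for one argument at a time. With $y=y(x)$, the chain rule gives $g'(y)\,y'(x)\,w=w$ for every $w$. By unitality, $g'(y)\,e=e+y$. The map $g'(y)$ is injective, because it differs from the identity by terms that raise the degree in the $\xi_i$. Taking $w=e+y$ we conclude that
$$
y'(x)\,(e+y(x))=e .
$$
Now put $x=\sum_ia_i\xi_i$. The coefficient of $\xi_1\cdots\xi_n$ in this identity is (\ref{Ainf}) evaluated on $a_1\otimes\dots\otimes a_n$.
\end{proof}

By Theorem \ref{negative-thm}, the agreement with the $n$-multiplications cannot be extended to $n=4$.

\subsection{The Customary Signs}

The usual definition of a curved $A_\infty$-algebra differs from (\ref{Ainf}) in two ways: it has signs, and it includes the relation $n=0$. For a $\BB Z/2$-graded space concentrated in even degree, the operations $m_n$ with $n$ odd vanish, and the relations read
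\begin{equation}\label{signed}
\sum_{i+j+k=n}(-1)^i\,m_{i+1+k}\circ(\id^{\otimes i}\otimes\,m_j\otimes\id^{\otimes k})=0,\qquad n\ge0 .
\end{equation}
Non-zero curvature is known to make such structures very flexible; see \cite{LS}, which also relates cyclic curved algebras to graph complexes. The argument below is of that type. It keeps the prescribed product and the conformal symmetry.

\begin{thm}\label{signed-thm}
There are $\g$-equivariant cyclic operations $m_0=e$, $m_2=\mu_2$, $m_4,m_6,\dots$ on $\Wh$ satisfying (\ref{signed}). Each $m_n$ with $n\ge2$ is a rational linear combination of bracketings of $n$ factors.
\end{thm}

\begin{proof}
We work with formal rational combinations of bracketings and of a unit $m_0$. For $g$ with $q$ inputs, let
$$
f\bullet g=\sum_i(-1)^{i(q-1)}f\circ(\id^{\otimes i}\otimes\,g\otimes\id\otimes\dots\otimes\id)
$$
be the Gerstenhaber product \cite{G}. For $m=\sum m_{2j}$, the relations (\ref{signed}) say that $m\bullet m=0$. For any such sum, the pre-Lie identity gives $(m\bullet m)\bullet m=m\bullet(m\bullet m)$.

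An \emph{orientation} of an unrooted planar trivalent tree is a wedge product $o$ of all its leaves. For $n\ge3$, let $C_n$ be spanned by the isomorphism classes of oriented trees with $n$ leaves, subject to $(\Gamma,-o)=-(\Gamma,o)$. Rooting $\Gamma$ at a leaf $x$ gives a bracketing $\Gamma_x$ with inputs $x_1,\dots,x_{n-1}$. Define
$$
R(\Gamma,o)=\sum_x\epsilon(x)\,\Gamma_x,\qquad\text{where }o=\epsilon(x)\,x\wedge x_1\wedge\dots\wedge x_{n-1}.
$$
The map $R$ is injective: send $\Gamma_x$ to $(\Gamma,x\wedge x_1\wedge\dots\wedge x_{n-1})$, and $R(\Gamma,o)$ goes to $n(\Gamma,o)$. For odd $n$ the sign $\epsilon(x)$ does not depend on $x$, so $R(C_n)$ consists of cyclic operations.

Let $\delta:C_n\to C_{n-1}$, $n\ge4$, be the sum over all leaves $y$ of the trees with $y$ deleted, oriented by the contraction of $o$ with $y$. We need three facts.

(a) $R(\Gamma)\bullet m_0=-R(\delta\Gamma)$. Indeed, substituting the unit for $x_i$ has sign $(-1)^{i-1}$, while contracting with $x_i$ has sign $(-1)^i$.

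(b) If $\Gamma$ and $\Gamma'$ have odd numbers of leaves, then $R(\Gamma)\bullet R(\Gamma')+R(\Gamma')\bullet R(\Gamma)$ lies in the image of $R$. To see this, orient both trees by their cyclic orders and glue a leaf of $\Gamma$ to a leaf of $\Gamma'$. The remaining leaves are, in cyclic order, $u_1,\dots,u_p$ from $\Gamma$ and $u'_1,\dots,u'_q$ from $\Gamma'$, with $p$ and $q$ even. Orient the glued tree by this order. Its rooting at $u_i$ or $u_i'$ occurs in the sum with sign $(-1)^i$, and in $R$ with sign $(-1)^{i-1}$. So the sum is $-R$ of the sum of all gluings.

(c) If $n\ge4$, every $\delta$-cycle in $C_n$ is a boundary. Call two leaves at a common vertex a \emph{cherry}. A tree with at least four leaves has at least two cherries, and they are disjoint. Deleting one or the other leaf of a cherry gives the same tree with opposite orientations. So $\delta$ only deletes leaves outside the cherries, and it preserves the cherries. For a cherry $\chi$, let $\sigma_\chi$ attach a new leaf $z$ to the left side of the edge leading to $\chi$, with orientation $z\wedge o$. Then $\delta\sigma_\chi\Gamma=\Gamma-\sigma_\chi\delta\Gamma$. Hence, for $\sigma=\sum_\chi\sigma_\chi$, the operator $\delta\sigma+\sigma\delta$ multiplies each tree by its number of cherries. This proves (c).

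We now argue by induction, starting with $m_0$ and $m_2\in R(C_3)$, which satisfy $m_2\bullet m_0=0$. Suppose that $m=m_0+\dots+m_{2j}$, with $m_{2i}\in R(C_{2i+1})$ for $i\ge1$, and that $m\bullet m$ has no terms with fewer than $2j+1$ inputs. By (b), its part with $2j+1$ inputs is $R(\theta)$ for some $\theta\in C_{2j+2}$. The part of the pre-Lie identity with $2j$ inputs reads $R(\theta)\bullet m_0=0$. By (a), $\delta\theta=0$, and by (c), $\theta=\delta\theta'$. Put $m_{2j+2}=R(\theta')$. Then $m_{2j+2}\bullet m_0=-R(\theta)$, and all other new terms of $m\bullet m$ have more inputs. This completes the induction.
\end{proof}

For example, $m_4$ is $-\frac12$ times the sum of the five bracketings of four factors.

\section{Appendix: Comments about \cite{FL3}}\label{comments-section}

Proposition 89 of \cite{FL3} asserts that $\Mult(\mathcal V\otimes\mathcal V')$ equals $\M(\W')=\Q^+\oplus\Q^0\oplus\Q^-$. However, constant columns are left regular and the rows of $N^{-2}Z^+$ are right regular. So the image contains $N^{-2}Z^+$. This function is not in $\M(\W')$, because its pairing with $e$ is non-zero. The proof of Theorem \ref{spinor-thm} shows that the image lies in
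$$
\M(\Wh)=\Q^+\oplus\Q^0\oplus\Q^-\oplus\BB C\,N^{-2}Z^+ .
$$

The same summand must be added in Lemma 102 and Theorem 105 of \cite{FL3}. Indeed, (\ref{example}) gives
$$
\DR^\pm\bigl(J(N^{-3}Z^2)\,J(N)\bigr)=144\,N^{-2}Z^+ .
$$
By Theorem \ref{spinor-thm}, the product $F\ast^\pm G$ of Definition 106 is defined exactly when $\langle F,\M G\rangle=0$. In that case it is the class of $\mu_2^\pm(F,G)$ modulo $e$. By Theorem \ref{no-unit-thm}, neither the everywhere defined operations $\ast^\pm$ of Proposition 108 nor the lifts proposed in Remark 110 exist. The operations $\mu_n^\pm$ on $\Wh$ take their place. The extendability statement in Theorem 105 and the scalar Theorem 81 are not affected.

\end{document}
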